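\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\Cpx{{\mathbb C}}
\newcommand\Reals{{\mathbb R}}
\newcommand\Nats{{\mathbb N}}
\newcommand\Ints{{\mathbb Z}}
\newcommand\eps{{\varepsilon}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Dcal{{\mathcal D}}
\newcommand\Hil{{\mathfrak H}}
\newcommand\Horn{{\mathrm{Horn}}}
\newcommand\Kbar{{\overline K}}
\newcommand\Mt{{\widetilde M}}
\newcommand\ii{{\mathrm i}}

\begin{document}

\title[Singular numbers of products via hives]{A short proof of the characterization of singular numbers of products in finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bercovici, Collins, Dykema and Li describing the singular numbers of a product $AB$ in an arbitrary finite von Neumann algebra, and of its counterpart for matrices. Neither $A$ nor $B$ is assumed invertible. The intersection theory of Schubert varieties in II$_1$-factors, on which the original proof rests, is replaced by a linear differential equation and the Legendre transform of a log-determinant.
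\end{abstract}

\maketitle

\section{Introduction and summary of results}

The problem of finding the eigenvalues of a sum of two Hermitian matrices from those of the summands goes back to H.\ Weyl~\cite{W12}. A.\ Horn~\cite{H62} proposed a list of linear inequalities as the answer, and the work of Klyachko~\cite{Kl98} and of Knutson and Tao~\cite{KT99} confirmed it; see~\cite{Fu00} for a survey. Knutson and Tao also described the admissible eigenvalues as the boundary values of certain concave arrays, called hives.

The {\em multiplicative Horn problem} asks instead for the singular numbers of $AB$ in terms of those of $A$ and $B$. Bercovici, Collins, Dykema and Li~\cite{BCDL13} solved it for arbitrary matrices and, as their main result, in arbitrary finite von Neumann algebras. Their proof, which is the only one we know of, quotes three substantial results besides the solution of the additive problem for matrices. The deepest is the theorem of~\cite{BCDLT10} that certain triples of Schubert varieties intersect in every II$_1$-factor. It comes from a long combinatorial analysis, and it is what yields the inequalities in infinite dimensions. The other two are Klyachko's theorem~\cite{Kl00} that the additive and multiplicative problems agree for invertible matrices, and an interpolation theorem from~\cite{BLT09}.

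The proof given here quotes none of the three. We take from the literature the solution of the additive problem for $n\times n$ matrices (Theorem~\ref{thm:Horn}), and otherwise only textbook facts. The intersection theorem is replaced by two observations, each proved in about a page.

The first is that the equation $Y'=\frac1{\pi\ii}\sum_j\frac{a_j}{z-j}\,Y$ turns a relation $a_1+a_2+a_3=0$ into a relation $A_1A_2A_3=1$, and conversely, without leaving the given algebra. Hence the logarithms of the singular numbers of the $A_j$ may all be multiplied by the same positive constant. For matrices this correspondence is due to Alekseev and Malkin~\cite{AM96}; see also Boalch~\cite{Bo01}. In infinite dimensions we obtain the converse direction from spectral factorization.

The second is that, for positive invertible $X_1,X_2,X_3$, the Legendre transform of $\tau\big(\log\sum_je^{x_j}X_j\big)$ is a hive. For suitable $X_j$, its boundary records the logarithms of the singular numbers of the $A_j$ up to a bounded error, and rescaling removes the error. The closest earlier work is that of Speyer~\cite{Sp05}. He showed for matrices that the logarithms of the coefficients of $\det(xX_1+yX_2+zX_3)$ form a hive up to a bounded error, and he removed that error in the same way. In a II$_1$-factor the determinant is not a polynomial. The Legendre transform, which is the logarithm of Gurvits' capacity~\cite{Gu08}, takes the place of the coefficients. The short verification of the hive inequalities is an instance of the conjugacy between L-convex and M-convex functions~\cite{Mu03}.

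The first observation includes Klyachko's theorem, and we prove the interpolation theorem directly. The routine limiting arguments in Theorems~\ref{thm:ineq}, \ref{thm:matrix} and~\ref{thm:main} follow~\cite{BCDL13} and are written out in full. We also recover the eigenvalue inequalities of~\cite{BCDLT10}, though not the intersection theorem itself.

Theorems~\ref{thm:matrix} and~\ref{thm:main} below are the two main theorems (4.3 and 7.1) of~\cite{BCDL13}. Section~\ref{sec:prelim} fixes notation and states the results we quote; Section~\ref{sec:sums} passes between sums and products; Section~\ref{sec:hives} constructs the hive and derives the inequalities; Section~\ref{sec:matrix} shows that they suffice for matrices; Section~\ref{sec:main} completes the solution in finite von Neumann algebras.

\section{Preliminaries on Horn triples, hives and singular numbers}
\label{sec:prelim}

\subsection{Horn triples}
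\label{subsec:triples}

Fix $n\ge1$. For a full flag $E=(E_k)_{k=0}^n$ in $\Cpx^n$ and a subset $I=\{i(1)<\cdots<i(r)\}$ of $\{1,\ldots,n\}$, the Schubert variety $S(E,I)$ consists of the $r$-dimensional subspaces $V$ with $\dim(V\cap E_{i(\ell)})\ge\ell$ for all $\ell$. For a triple $T=(I,J,K)$ of $r$-element subsets, put
\[
d(T)=\sum_{\ell=1}^r\big(i(\ell)+j(\ell)+k(\ell)-3\ell\big)-2r(n-r).
\]
We call $T$ a {\em Horn triple}, and write $T\in H(n,r)$, if $d(T)=0$ and the Littlewood--Richardson coefficient $c_{IJK}$ equals $1$. Let $H(n)=\bigcup_{r=0}^nH(n,r)$. This set includes the empty triple and the triple of full sets.

Choose three flags $E^1,E^2,E^3$ in general position and let
\[
S(T)=S(E^1,I)\cap S(E^2,J)\cap S(E^3,K).
\]
By Kleiman's transversality theorem (\cite{Kle74}; see~\cite[\S4]{Fu00}), $S(T)$ is empty or of dimension $d(T)$, and it has exactly $c_{IJK}$ points when $d(T)=0$. Thus
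\begin{equation}\label{eq:single}
T\in H(n)\quad\Longleftrightarrow\quad S(T)\text{ is a single point.}
\end{equation}

Let $\Reals^{n\downarrow}$ be the set of nonincreasing real $n$-tuples. We index the entries $w_{j,k}$ of $w\in(\Reals^{n\downarrow})^3$ by $N=\{1,2,3\}\times\{1,\ldots,n\}$. A triple $T=(I,J,K)$ is identified with the subset $(\{1\}\times I)\cup(\{2\}\times J)\cup(\{3\}\times K)$ of $N$, and $w(T)$ denotes the sum of the entries of $w$ indexed by $T$. We also write
\[
\Kbar=\{n+1-k\mid k\in K\},\qquad F_I=\bigcup_{i\in I}\Big[\frac{i-1}n,\frac in\Big).
\]

\subsection{The Horn cone and hives}

Let $\Horn_n\subseteq(\Reals^{n\downarrow})^3$ be the set of eigenvalue lists of triples of Hermitian $n\times n$ matrices with sum zero. Let $e_1,e_2,e_3$ be the standard basis of $\Reals^3$. Here and below, an index that ranges over $\{1,2,3\}$ is read modulo $3$.

Put $P_n=\{p\in\Ints_{\ge0}^3\mid p_1+p_2+p_3=n\}$. A {\em hive} is a function $\eta:P_n\to\Reals$ such that
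\begin{equation}\label{eq:rhombus}
\eta(q+2e_i)+\eta(q+e_j+e_k)\le\eta(q+e_i+e_j)+\eta(q+e_i+e_k)
\end{equation}
whenever $q\in P_{n-2}$ and $\{i,j,k\}=\{1,2,3\}$. Its {\em boundary} is the list of successive differences around the triangle $P_n$:
\[
(\partial\eta)_{j,k}=\eta(p_{j,k})-\eta(p_{j,k-1}),\quad\text{where }p_{j,k}=ke_j+(n-k)e_{j+1}.
\]

The solution of the additive Horn problem for matrices reads as follows.

\begin{thm}\label{thm:Horn}
For $w\in(\Reals^{n\downarrow})^3$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $w\in\Horn_n$;
\item $w(N)=0$, and $w(T)\le0$ for all $T\in H(n)$.
\end{enumerate}
Moreover, $\Horn_n$ is the set of boundaries of hives on $P_n$.
\end{thm}

The equivalence is due to Klyachko~\cite{Kl98} and Belkale~\cite{Be01}, and the last assertion to Knutson and Tao~\cite{KT99}, \cite[Appendix]{KTW04}. The latter is stated in this form in~\cite[\S1.2]{Sp05}, and an elementary proof, in the language of honeycombs, is in~\cite{MPW26}.

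\subsection{Singular numbers and the determinant}

Throughout, $\Mcal$ is a von Neumann algebra with a normal, faithful tracial state $\tau$; matrix algebras are allowed. Let $\Dcal$ be the set of bounded, nonincreasing, right-continuous real functions on $[0,1)$, and let $\Dcal_+$ consist of the nonnegative ones. (We omit the endpoint $1$, which carries no information.)

The {\em eigenvalue function} of a self-adjoint $a\in\Mcal$ is the unique $\lambda_a\in\Dcal$ with $\tau(\psi(a))=\int_0^1\psi\circ\lambda_a$ for all continuous $\psi$. The {\em singular number function} of $A\in\Mcal$ is $s_A=\lambda_{|A|}$. In $M_n(\Cpx)$ these are step functions whose values are the usual eigenvalues and singular values. We have~\cite{FaKo86}
\begin{equation}\label{eq:sfacts}
s_{XAY}\le\|X\|\,\|Y\|\,s_A,\qquad|s_A-s_B|\le\|A-B\|.
\end{equation}
In particular, unitary factors do not change $s_A$. If $A$ is invertible, then $s_{A^{-1}}(t)=1/s_A(1-t)$ for almost every $t$.

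The Fuglede--Kadison determinant $\Delta(A)=\exp\tau(\log|A|)$ is multiplicative on invertible elements. Along a smooth path $X$ of positive invertible elements, it satisfies $(\log\Delta(X))'=\tau(X^{-1}X')$; see~\cite{FuKa52}.

\section{Sums and products in finite von Neumann algebras}
\label{sec:sums}

In this section we prove that Klyachko's theorem holds inside every $\Mcal$. We begin with a special case of the classical spectral factorization theorem~\cite{De61}. We include the usual proof, in order to check that the factor takes its values in $\Mcal$. For the Wold decomposition, the commutant of the shift and boundary values, see~\cite[Chapters I and V]{SzF70}.

\begin{lemma}\label{lem:factor}
Let $\Mcal$ act on a separable Hilbert space $\Hil$, and let $W:\Reals\to\Mcal$ be a step function with finitely many values, all positive and invertible. Then there is a holomorphic function $Y$ from the upper half-plane to the invertible elements of $\Mcal$ such that $Y$ and $Y^{-1}$ are bounded and the strong boundary values satisfy $Y^*Y=W$ almost everywhere.
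\end{lemma}

\begin{proof}
Pass to the disc by a M\"obius map, and give the Hardy space $H^2(\Hil)$ the equivalent norm $\|\xi\|_W=\|W^{1/2}\xi\|_{L^2}$. Multiplication by $z$ is still an isometry, its range has codimension $\dim\Hil$, and $\bigcap_mz^mH^2(\Hil)=0$. By the Wold decomposition it is unitarily equivalent to the usual shift. So there is an invertible operator $U$ on $H^2(\Hil)$ that commutes with the shift and satisfies $\|U\xi\|=\|\xi\|_W$. The operators $U$ and $U^{-1}$ are then multiplications by bounded holomorphic functions $Y$ and $Y^{-1}$. The Toeplitz operators with symbols $Y^*Y$ and $W$ coincide, so $Y^*Y=W$ almost everywhere.

Multiplying on the left by a unitary, we arrange that $Y(0)\ge0$. This determines $Y$. Indeed, if $\widetilde Y$ is another such factor, then $Z=\widetilde YY^{-1}$ satisfies $Z^*=Z^{-1}$ on the circle, so $Z$ is a constant unitary, and $Z=1$ by uniqueness of the polar decomposition at $0$. Hence $Y$ is unchanged under conjugation by unitaries of $\Mcal'$, and its values lie in $\Mcal$.
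\end{proof}

The points $1,2,3$ cut the circle $\Reals\cup\{\infty\}$ into three open arcs. Let $\Gamma_j$ be the arc immediately to the left of $j$, so that $\Gamma_{j+1}$ is immediately to its right and $\infty\in\Gamma_1$. For $a_1,a_2,a_3\in\Mcal$, consider the equation
\begin{equation}\label{eq:ode}
Y'=\Omega Y,\qquad\Omega(z)=\frac1{\pi\ii}\sum_{j=1}^3\frac{a_j}{z-j}.
\end{equation}

\begin{lemma}\label{lem:jump}
Suppose that the $a_j$ are self-adjoint. Let $Y$ be an invertible $\Mcal$-valued solution of~\eqref{eq:ode} on the closed upper half-plane with $1,2,3$ removed. If $G_1,G_2,G_3\in\Mcal$ are invertible and $Y^*Y=G_j^*G_j$ on $\Gamma_j\cap\Reals$ for each $j$, then $\log s_{G_jG_{j+1}^{-1}}=\lambda_{a_j}$.
\end{lemma}

\begin{proof}
For $0\le\theta\le\pi$, let $R_\eps(\theta)=Y(j+\eps e^{\ii\theta})Y(j+\eps)^{-1}$. Then $R_\eps(0)=1$ and $R_\eps'=(a_j/\pi+O(\eps))R_\eps$, so $R_\eps(\pi)\to e^{a_j}$ in norm as $\eps\to0$. By hypothesis, $Y(j-\eps)G_j^{-1}$ and $Y(j+\eps)G_{j+1}^{-1}$ are unitary. Thus $R_\eps(\pi)$ has the same singular numbers as $G_jG_{j+1}^{-1}$ for all small $\eps$, and the claim follows from~\eqref{eq:sfacts}.
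\end{proof}

Note that invertible elements satisfy $A_1A_2A_3=1$ if and only if
\begin{equation}\label{eq:G}
A_j=G_jG_{j+1}^{-1}\qquad(j=1,2,3)
\end{equation}
for some invertible $G_j$. One may take $(G_1,G_2,G_3)=(1,A_1^{-1},A_3)$.

\begin{thm}\label{thm:sumprod}
For $\phi_1,\phi_2,\phi_3\in\Dcal$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item there are self-adjoint $a_j\in\Mcal$ with $a_1+a_2+a_3=0$ and $\lambda_{a_j}=\phi_j$;
\item there are invertible $A_j\in\Mcal$ with $A_1A_2A_3=1$ and $\log s_{A_j}=\phi_j$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Then $\Omega(z)=O(|z|^{-2})$, so~\eqref{eq:ode} is regular at $\infty$. The solution on the upper half-plane with $Y(\ii)=1$ is invertible and continues across each arc $\Gamma_j$. On the real line $\Omega^*=-\Omega$, and hence $(Y^*Y)'=0$. So $|Y|$ has a constant value $G_j$ on $\Gamma_j$. By Lemma~\ref{lem:jump}, the elements~\eqref{eq:G} satisfy (ii).

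Assume (ii). After passing to the subalgebra generated by the $A_j$, we may suppose that $\Mcal$ acts on a separable Hilbert space. Choose $G_j$ as in~\eqref{eq:G}, and let $Y$ be given by Lemma~\ref{lem:factor} for the function $W$ equal to $G_j^*G_j$ on $\Gamma_j$. For each $j$, put
\[
Y_j(z)=\begin{cases}Y(z),&\operatorname{Im}z>0,\\ \big(Y(\bar z)^{-1}\big)^*G_j^*G_j,&\operatorname{Im}z<0.\end{cases}
\]
The functions $Y_j$ and $Y_j^{-1}$ are bounded. Since $Y^*Y=W$, the weak boundary values of $Y_j$ from the two sides agree almost everywhere on $\Gamma_j$. By Morera's theorem $Y_j$ extends holomorphically across $\Gamma_j$, and it stays invertible there because $Y_j^{-1}$ is bounded. On each half-plane the three functions $Y_j$ differ by constant right factors. Therefore the functions $Y_j'Y_j^{-1}$ combine into a single holomorphic function $\Omega:\Cpx\setminus\{1,2,3\}\to\Mcal$.

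For $z$ near $j$, the open disc with center $z$ and radius $|z-j|$ meets at most one arc, so it lies in the domain of one of $Y_1,Y_2,Y_3$. Cauchy's estimate gives $\Omega(z)=O(|z-j|^{-1})$. Since $Y_1$ is bounded and holomorphic near $\infty$, we have $\Omega(z)=O(|z|^{-2})$ there. By Liouville's theorem, $\Omega$ has the form~\eqref{eq:ode} with $a_1+a_2+a_3=0$. Finally, $Y^*Y$ is constant on each arc, so $\Omega^*=-\Omega$ on the real line and the $a_j$ are self-adjoint. Lemma~\ref{lem:jump} shows that $\lambda_{a_j}=\phi_j$.
\end{proof}

\section{Hives and inequalities for singular numbers}
\label{sec:hives}

In this section we construct a hive from a relation $A_1A_2A_3=1$ and deduce the Horn inequalities. For a nonincreasing function $\phi$ on $[0,1)$, let $\phi^{[n]}$ be the $n$-tuple of its averages
\[
\phi^{[n]}_k=n\int_{(k-1)/n}^{k/n}\phi\qquad(1\le k\le n).
\]

\begin{prop}\label{prop:hive}
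Let $A_1,A_2,A_3\in\Mcal$ be invertible with $A_1A_2A_3=1$, and let $\phi_j=\log s_{A_j}$. For every $n$ there is a hive $\eta$ on $P_n$ such that
\[
\big|(\partial\eta)_{j,k}-2(\phi_j)^{[n]}_k\big|\le n\log2\qquad((j,k)\in N).
\]
\end{prop}

\begin{proof}
Choose $G_j$ as in~\eqref{eq:G} and put $X_j=G_j^*G_j$. For $x\in\Reals^3$ and $p\in P_n$, define
\[
X(x)=\sum_{j=1}^3e^{x_j}X_j,\qquad\Phi(x)=n\log\Delta(X(x)),\qquad\eta(p)=\inf_{x}\big(\Phi(x)-\langle p,x\rangle\big).
\]
The infimum is finite, because $\Phi(x)-n\max_jx_j$ is bounded below. The expression being minimized is unchanged if a constant is added to all three coordinates of $x$. So we may always set one coordinate equal to $0$.

We first check~\eqref{eq:rhombus}. Let $\{i,j,k\}=\{1,2,3\}$. The trace of a product of two positive elements is nonnegative, so
\[
\partial_j\Phi=ne^{x_j}\tau(X_jX^{-1})\ge0,\qquad
\partial_k\partial_j\Phi=-ne^{x_j+x_k}\tau(X_j\,X^{-1}X_kX^{-1})\le0.
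\]
Let $x,y\in\Reals^3$ have $x_i=y_i=0$, and let $u$ and $v$ be their coordinatewise minimum and maximum. Then $\Phi(u)+\Phi(v)\le\Phi(x)+\Phi(y)$. This is trivial if $x$ and $y$ are comparable, and otherwise follows by integrating $\partial_k\partial_j\Phi$ over the rectangle with vertices $u,x,v,y$. Since $u_i=0$, $u+v=x+y$ and $v_j+v_k\ge x_j+y_k$, we get
\begin{align*}
\eta(q+2e_i)+\eta(q+e_j+e_k)&\le\Phi(u)+\Phi(v)-\langle q,u+v\rangle-v_j-v_k\\
&\le\big(\Phi(x)-\langle q,x\rangle-x_j\big)+\big(\Phi(y)-\langle q,y\rangle-y_k\big).
\end{align*}
Taking the infimum over $x$ and $y$ gives~\eqref{eq:rhombus}.

Next we evaluate $\eta$ at $p_{j,k}=ke_j+(n-k)e_{j+1}$, where now $0\le k\le n$. Since $\Phi$ is nondecreasing in $x_{j+2}$, we may let $x_{j+2}\to-\infty$. We also set $x_{j+1}=0$ and $x_j=t$. From
\[
e^tX_j+X_{j+1}=G_{j+1}^*(1+e^tA_j^*A_j)G_{j+1}
\]
we obtain
\[
\eta(p_{j,k})=n\log\Delta(X_{j+1})+\inf_t\Big(n\int_0^1\log\big(1+e^{t+2\phi_j}\big)-kt\Big).
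\]
For real $s$ we have $0\le\log(1+e^s)-s_+\le\log2$, where $s_+=\max(s,0)$. Moreover,
\[
n\int_0^1(t+2\phi_j)_+-kt\ \ge\ n\int_0^{k/n}(t+2\phi_j)-kt\ =\ 2n\int_0^{k/n}\phi_j,
\]
with equality when $t$ is chosen so that $t+2\phi_j$ is nonnegative before $k/n$ and nonpositive after it. Hence
\[
0\le\eta(p_{j,k})-n\log\Delta(X_{j+1})-2n\int_0^{k/n}\phi_j\le n\log2.
\]
Comparing consecutive values of $k$ finishes the proof.
\end{proof}

Rescaling removes the error and gives the eigenvalue inequalities of~\cite{BCDLT10}.

\begin{cor}\label{cor:additive}
If $a_1,a_2,a_3\in\Mcal$ are self-adjoint with sum zero, then for every $n$ the triple $w=(\lambda_{a_1}^{[n]},\lambda_{a_2}^{[n]},\lambda_{a_3}^{[n]})$ belongs to $\Horn_n$.
\end{cor}

\begin{proof}
Let $t>0$. Apply Theorem~\ref{thm:sumprod} to the elements $ta_j$, and then Proposition~\ref{prop:hive}. By Theorem~\ref{thm:Horn}, the point $2tw$ is within $n\log2$ of the closed cone $\Horn_n$ in the supremum norm. Divide by $2t$ and let $t\to\infty$.
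\end{proof}

\begin{thm}\label{thm:ineq}
Let $A,B\in\Mcal$, and put $f=s_A$, $g=s_B$ and $h=s_{AB}$. For all $n$ and all $(I,J,K)\in H(n)$,
\begin{align}
\int_{F_I}\log f+\int_{F_J}\log g&\le\int_{F_\Kbar}\log h,\label{eq:lower}\\
\int_{(F_I)^c}\log f+\int_{(F_J)^c}\log g&\ge\int_{(F_\Kbar)^c}\log h.\label{eq:upper}
\end{align}
Here complements are taken in $[0,1)$, and the integrals may equal $-\infty$.
\end{thm}

\begin{proof}
Suppose first that $A$ and $B$ are invertible. By Theorem~\ref{thm:sumprod} and Corollary~\ref{cor:additive}, the averages of $\log s_A$, $\log s_B$ and $\log s_{(AB)^{-1}}$ form a point $w$ of $\Horn_n$. So $w(T)\le0\le w(N\setminus T)$ for $T=(I,J,K)$. Since $\log s_{(AB)^{-1}}(t)=-\log h(1-t)$ almost everywhere, these are~\eqref{eq:lower} and~\eqref{eq:upper}.

In general, $A=U|A|$ and $B=|B^*|V$ with $U$ and $V$ unitary, so we may assume that $A,B\ge0$. Let $D_\eps=(A+\eps)(B+\eps)$ for $\eps>0$. The inequalities hold for $f+\eps$, $g+\eps$ and $s_{D_\eps}$. If $\delta<\eps$, then $D_\delta$ is obtained from $D_\eps$ by multiplying on each side by a contraction. By~\eqref{eq:sfacts}, $s_{D_\eps}$ therefore decreases to $h$ as $\eps\downarrow0$, and the monotone convergence theorem applies to every integral.
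\end{proof}

\section{The multiplicative Horn problem for arbitrary matrices}
\label{sec:matrix}

For invertible matrices, the inequalities are sufficient by Theorems~\ref{thm:Horn} and~\ref{thm:sumprod}. To allow zero singular values we use a form of the interpolation theorem of Bercovici, Li and Timotin~\cite[Proposition~3.2]{BLT09}. We derive it from the uniqueness of the largest subspace of maximal degree, the device by which Belkale~\cite{Be01} singled out the triples with $c_{IJK}=1$.

\begin{lemma}\label{lem:interp}
Let $u,v\in(\Reals^{n\downarrow})^3$ satisfy $u\le v$ entrywise, and suppose that $u(T)\le0\le v(N\setminus T)$ for all $T\in H(n)$. Then there is $w\in\Horn_n$ with $u\le w\le v$.
\end{lemma}

\begin{proof}
Among all $w\in(\Reals^{n\downarrow})^3$ with $u\le w\le v$ and $w(T)\le0$ for all $T\in H(n)$, choose one that maximizes $w(N)$. Since $N\in H(n)$, it suffices by Theorem~\ref{thm:Horn} to show that $w(N)\ge0$.

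Use the flags of \S\ref{subsec:triples}. For a subspace $V\subseteq\Cpx^n$, let
\[
T_V=\{(j,k)\in N\mid V\cap E^j_k\not\subseteq E^j_{k-1}\},\qquad\deg V=w(T_V).
\]
Thus $V\in S(T)$ means that each of the three sets in $T_V$ is termwise at most the corresponding set in $T$. In that case $\deg V\ge w(T)$. Summation by parts gives
\[
\deg V=\sum_{j=1}^3\Big(w_{j,n}\dim V+\sum_{k<n}(w_{j,k}-w_{j,k+1})\dim(V\cap E^j_k)\Big),
\]
whence $\deg(V+V')+\deg(V\cap V')\ge\deg V+\deg V'$. So the subspaces of maximal degree are closed under sums, and there is a largest one, $V_0$. Put $T_0=T_{V_0}$. We claim that
\begin{equation}\label{eq:unique}
V_0\in S(T)\text{ and }w(T)=w(T_0)\quad\Longrightarrow\quad T\in H(n).
\end{equation}
Indeed, any point of such an $S(T)$ has maximal degree and the same dimension as $V_0$, so it equals $V_0$, and~\eqref{eq:single} applies. In particular $T_0\in H(n)$. Since the zero subspace has degree $0$, the maximal degree is $w(T_0)=0$.

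Every $T\in H(n)$ with $w(T)=0$ is contained in $T_0$. To see this, let $V$ be the point of $S(T)$. As $S(T_V)$ is nonempty, we have $d(T_V)\ge0=d(T)$, which forces $T_V=T$. Then $\deg V=0$, so $V\subseteq V_0$ and $T\subseteq T_0$.

Suppose that $w_{j,k}<v_{j,k}$ for some $(j,k)\notin T_0$, and take $k$ minimal. By the preceding paragraph, a small increase of $w_{j,k}$ preserves all the inequalities $w(T)\le0$. The choice of $w$ therefore implies that $k>1$ and $w_{j,k-1}=w_{j,k}$. Then $w_{j,k-1}<v_{j,k-1}$, so $(j,k-1)\in T_0$ by minimality. Replacing $(j,k-1)$ by $(j,k)$ in $T_0$ gives a triple $T$ that satisfies the hypothesis of~\eqref{eq:unique} but has $d(T)=1$, a contradiction. Hence $w=v$ outside $T_0$, and $w(N)=w(T_0)+v(N\setminus T_0)\ge0$.
\end{proof}

\begin{thm}\label{thm:matrix}
Let $\lambda,\mu,\nu\in\Reals^{n\downarrow}$ have nonnegative entries. There are $A,B\in M_n(\Cpx)$ such that $A$, $B$ and $AB$ have singular values $\lambda$, $\mu$ and $\nu$ if and only if, for all $(I,J,K)\in H(n)$,
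\begin{equation}\label{eq:matrix}
\prod_{i\in I}\lambda_i\prod_{j\in J}\mu_j\le\prod_{k\in\Kbar}\nu_k
\qquad\text{and}\qquad
\prod_{i\notin I}\lambda_i\prod_{j\notin J}\mu_j\ge\prod_{k\notin\Kbar}\nu_k.
\end{equation}
\end{thm}

\begin{proof}
Necessity is Theorem~\ref{thm:ineq} for $\Mcal=M_n(\Cpx)$. Conversely, assume~\eqref{eq:matrix}. For $0<\delta<\eps$, define $u\le v$ in $(\Reals^{n\downarrow})^3$ by
\begin{align*}
(u_{1,k},u_{2,k},u_{3,k})&=\big(\log(\lambda_k+\delta),\ \log(\mu_k+\delta),\ -\log(\nu_{n+1-k}+\eps)\big),\\
(v_{1,k},v_{2,k},v_{3,k})&=\big(\log(\lambda_k+\eps),\ \log(\mu_k+\eps),\ -\log(\nu_{n+1-k}+\delta)\big).
\end{align*}
Each inequality in~\eqref{eq:matrix} whose products are nonempty becomes strict when $\eps$ is added to the factors on its larger side. It remains true when a sufficiently small $\delta$ is then added to the factors on the other side. For such $\delta$, Lemma~\ref{lem:interp} provides $w\in\Horn_n$ between $u$ and $v$. Theorem~\ref{thm:sumprod}, applied in $M_n(\Cpx)$, now gives matrices $A_\eps$ and $B_\eps$ such that the singular values of $A_\eps$, $B_\eps$ and $A_\eps B_\eps$ are within $\eps$ of $\lambda$, $\mu$ and $\nu$. The pairs $(A_\eps,B_\eps)$ stay bounded as $\eps\to0$, and any limit point is the required pair.
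\end{proof}

\section{The multiplicative Horn problem in finite von Neumann algebras}
\label{sec:main}

Let $f,g\in\Dcal_+$. As in~\cite{BCDL13}, we write $M_{f,g}$ for the set of functions $s_{AB}$, where $A$ and $B$ lie in some diffuse finite von Neumann algebra $(\Mcal,\tau)$ and satisfy $s_A=f$ and $s_B=g$. We write $\Mt_{f,g}$ for the set of $h\in\Dcal_+$ that satisfy~\eqref{eq:lower} and~\eqref{eq:upper} for all $1\le r\le n$ and all $(I,J,K)\in H(n,r)$, with $-\infty$ allowed as a value.

\begin{thm}\label{thm:main}
The sets $M_{f,g}$ and $\Mt_{f,g}$ coincide for all $f,g\in\Dcal_+$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:ineq} shows that $M_{f,g}\subseteq\Mt_{f,g}$. Let $h\in\Mt_{f,g}$. For the triple $(\{m\},\{m\},\{1\})\in H(m,1)$, all three integrals in~\eqref{eq:upper} are over $[0,1-\frac1m)$. Letting $m\to\infty$ shows that~\eqref{eq:upper} also holds for the empty triple, for which~\eqref{eq:lower} is trivial.

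Consequently, for every $n$, the entrywise exponentials of $(\log f)^{[n]}$, $(\log g)^{[n]}$ and $(\log h)^{[n]}$ satisfy~\eqref{eq:matrix}; here $e^{-\infty}=0$. By Theorem~\ref{thm:matrix}, they are the singular values of $A_n$, $B_n$ and $A_nB_n$ for some $A_n,B_n\in M_n(\Cpx)$. The step functions $s_{A_n}$, $s_{B_n}$ and $s_{A_nB_n}$ are uniformly bounded. They converge to $f$, $g$ and $h$ at the points of continuity of these functions, and hence almost everywhere.

Embed each $M_n(\Cpx)$ unitally in the hyperfinite II$_1$-factor $R$, and fix a free ultrafilter $\omega$ on $\Nats$. The bounded sequences $(A_n)$ and $(B_n)$ define elements $A$ and $B$ of the II$_1$-factor $R^\omega$. For every $m\ge1$,
\[
\tau\big((A^*A)^m\big)=\lim_{n\to\omega}\int_0^1s_{A_n}^{2m}=\int_0^1f^{2m},
\]
so $s_A=f$. In the same way $s_B=g$ and $s_{AB}=h$.
\end{proof}

The operators just constructed lie in $R^\omega$. So the proof also recovers \cite[Corollary~7.2]{BCDL13}, which says that the multiplicative Horn problem does not detect the Connes embedding property.

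\begin{cor}
For any elements $A$ and $B$ of $(\Mcal,\tau)$, there are $A',B'\in R^\omega$ with $s_{A'}=s_A$, $s_{B'}=s_B$ and $s_{A'B'}=s_{AB}$.
\end{cor}

\end{document}
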